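\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Eberlein flows and their factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second countable flow is known to be faithfully representable on a reflexive Banach space (to be an \emph{Eberlein flow}) iff it is weakly almost periodic. We remove the countability assumption. For every separable acting semigroup, and for every Lindel\"of or Roelcke precompact group, a flow is Eberlein iff it satisfies an approximate double limit condition. In particular, factors of compact Eberlein flows are Eberlein. This is false for general groups, and we find the exact threshold: for a locally compact group $G$, each of the two statements holds iff $G$ is a union of fewer than $\bb$ compact sets, where $\bb$ is the bounding number. We also show that a factor of a Hilbert representable compact metric $\Z$-flow need not be Hilbert representable. These results answer two questions of Megrelishvili.
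\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Megrelishvili \cite[Theorem 4.7]{Me} proved that a flow is weakly almost periodic (\emph{wap}) exactly when its representations on reflexive Banach spaces, taken together, determine its topology. If the phase space is second countable, then one representation is enough \cite[Corollary 4.10]{Me}. A flow with this stronger property is called \emph{Eberlein}. Analogous theorems for Asplund and Rosenthal spaces were obtained later by Glasner and Megrelishvili \cite{GM1,GM2}. There, too, the passage from many Banach spaces to a single one rests on metrizability.

Two questions arise. Which wap flows are Eberlein? Is every factor of a compact Eberlein flow again Eberlein? The second question comes from the problem list \cite{Me-sel}. Its answer is positive for metrizable flows, by \cite{Me}, and for the trivial action, by the theorem of Benyamini, Rudin and Wage \cite{BRW}. The criteria of \cite[Theorem 4.11]{Me} do not settle it, since they ask for an invariant weakly compact set of functions, and such a set need not descend to a factor. The obvious guess for the first question is wrong: a wap $\Z$-flow on an Eberlein compact space need not be an Eberlein flow (Example \ref{ex:inj}).

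We call a flow \emph{$\sigma$-wap} if its topology is generated by a family of functions which, for each $\e>0$, is covered by countably many invariant sets satisfying Grothendieck's double limit condition up to $\e$. For second countable flows this is the same as wap. Our main result (Theorem \ref{t:main}) says that
\[
\text{Eberlein}\iff\text{subflow of a factor of a compact Eberlein flow}\iff\sigma\text{-wap}
\]
for all flows, of any weight, provided that the acting semigroup is \emph{$\bb$-small}. This covers semigroups of density less than $\bb$, hence all Polish groups, as well as all Lindel\"of groups and all Roelcke precompact groups. For these three classes of groups we also get a flow version of the Amir--Lindenstrauss embedding into $c_0(\Gamma)$ (Corollary \ref{c:AL}).

One would like to drop the assumption on the semigroup. We show that this is impossible, and that for locally compact groups the assumption is exactly right. If such a group is not a union of fewer than $\bb$ compact sets, then \emph{both} equivalences fail (Theorem \ref{t:lc}). So for a discrete group $G$ the factor question has a positive answer iff $|G|<\bb$.

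The same factor question has been asked for Hilbert spaces; see \cite[Question 7.6]{Me-sel}, \cite[Question 5.12.3]{GM3} and \cite{GW}. Ben Yaacov, Ibarluc\'{\i}a and Tsankov \cite{BIT} answered it positively for ambits of pro-oligomorphic groups. In Section \ref{s:hilb} we give a counterexample with $G=\Z$ and metrizable phase spaces.

Our positive results build on the theory for the trivial action. Countable covers by $\e$-weakly compact sets were used by Fabian, Montesinos and Zizler \cite{FMZ} to characterize subspaces of weakly compactly generated spaces. The role of $\bb$ in passing from such covers to weakly compact sets is known from the work of Avil\'es \cite{Av}. Long chains of retractions go back to Amir and Lindenstrauss \cite{AL} and to Gul'ko (see \cite{NW}, and \cite{CCS} for a recent treatment). We make the retractions equivariant by means of fragmentability, in the spirit of \cite[Section 6]{Me}. The sources of the ideas used in the counterexamples are indicated where they occur.

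\section{Preliminaries}

Spaces are Tychonoff, and $\N=\{1,2,\dots\}$. Throughout, $S$ is a semitopological monoid with identity $e$ (an identity can always be adjoined). An \emph{$S$-flow} is a nonempty space $X$ with a separately continuous action of $S$. A \emph{factor} of a compact flow is its image under a continuous equivariant map. The monoid acts on the algebra $C(X)$ of bounded continuous real functions by $(fs)(x)=f(sx)$. A set $A\subset C(X)$ is \emph{invariant} if $AS\subset A$. Its closure in $\R^X$ is denoted by $cl_p(A)$.

A \emph{representation} of $X$ on a Banach space $V$ consists of a weakly continuous right action of $S$ on $V$ by linear contractions and a weak$^*$ continuous equivariant map $\alpha$ from $X$ to the unit ball of $V^*$. The flow is \emph{Eberlein} if $V$ can be taken reflexive and $\alpha$ a topological embedding. A function $f\in C(X)$ is \emph{wap} if $fS$ is relatively weakly compact. The flow is \emph{wap} if such functions generate its topology.

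\begin{fact}\label{f:Eb} \cite[Theorem 4.11]{Me}
For a compact $S$-flow $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is Eberlein.
\item[(ii)] The union of some countable family of invariant weakly compact subsets of $C(X)$ separates the points of $X$.
\item[(iii)] Some invariant weakly compact subset of $C(X)$ has dense linear span.
\end{itemize}
\end{fact}

\begin{fact}\label{f:cont} \cite[Fact 2.7]{Me}
If $f\in C(X)$ is wap, then $s\mapsto fs$ is weakly continuous. If $S$ is a group, this map is norm continuous.
\end{fact}

For a bounded set $A\subset C(X)$ put
\[
\delta(A)=\sup\big|\lim_i\lim_j f_i(x_j)-\lim_j\lim_i f_i(x_j)\big|,
\]
where the supremum is over sequences $f_i\in A$, $x_j\in X$ for which all the limits exist. Any two sequences have subsequences of this kind. It follows that
\begin{equation}\label{e:delta}
\begin{gathered}
\delta(A\cup A')=\max\{\delta(A),\delta(A')\},\qquad \delta(A+A')\le\delta(A)+\delta(A'),\\
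\delta(A\cdot A')\le R\,(\delta(A)+\delta(A')),\qquad \delta(A)\le 2R,
\end{gathered}
\end{equation}
whenever $A$ and $A'$ lie in the ball of radius $R$.

\begin{fact}\label{f:Gr} (Grothendieck \cite{Gr})
A bounded set $A\subset C(X)$ is relatively weakly compact iff $\delta(A)=0$. For compact $X$ this holds iff $cl_p(A)\subset C(X)$, and then $cl_p(A)$ is the weak closure of $A$.
\end{fact}

We need the standard quantitative form of this criterion. For $D\subset X$, call $c$ a \emph{$D$-cluster value} of a function $\varphi$ at $x$ if $c\in cl(\varphi(O\cap D))$ for every neighborhood $O$ of $x$.

\begin{lemma}\label{l:osc}
Let $X$ be compact, $D\subset X$, and let $A\subset C(X)$ be bounded.
\begin{enumerate}
\item If $\varphi\in cl_p(A)$ and $c$ is a $D$-cluster value of $\varphi$ at $x$, then $|c-\varphi(x)|\le\delta(A|_D)\le\delta(A)$.
\item If $D$ is dense, then $\delta(A)\le2\delta(A|_D)$.
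\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose alternately $f_i\in A$ within $1/i$ of $\varphi$ at $x,x_1,\dots,x_{i-1}$, and $x_i\in D$ such that $|\varphi(x_i)-c|<1/i$ and $|f_k(x_i)-f_k(x)|<1/i$ for $k\le i$. The two iterated limits are $\varphi(x)$ and $c$.

(2) Given $f_i$ and $x_j$ as in the definition of $\delta(A)$, take cluster points $\varphi$ and $x$ of these sequences. The iterated limits are $\varphi(x)$ and $\lim_j\varphi(x_j)$. Let $\eta>0$. By (1) there is an open $O\ni x$ with $|\varphi-\varphi(x)|\le\delta(A|_D)+\eta$ on $O\cap D$. Applying (1) at the points of $O$, we get $|\varphi-\varphi(x)|\le2\delta(A|_D)+\eta$ on $O$. Infinitely many $x_j$ lie in $O$.
\end{proof}

\begin{defin}\label{d:swap}
A family $F\subset C(X)$ is \emph{$\sigma$-wap} if, for every $\e>0$, it is covered by countably many bounded invariant sets $A\subset C(X)$ with $\delta(A)<\e$. The flow $X$ is \emph{$\sigma$-wap} if there is a $\sigma$-wap family $F$ such that $FS$ generates the topology of $X$.
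\end{defin}

By Fact \ref{f:Gr}, each member of a $\sigma$-wap family is wap, and each countable family of wap functions is $\sigma$-wap. Thus a second countable flow is $\sigma$-wap iff it is wap, and in that case $F$ can be taken countable.

\begin{lemma}\label{l:swap} \
\begin{enumerate}
\item If $F$ is $\sigma$-wap, then so is the closed unital algebra generated by $FS$. Hence a compact flow $X$ is $\sigma$-wap iff the family $C(X)$ is $\sigma$-wap.
\item Eberlein flows are $\sigma$-wap. Subflows and factors of compact $\sigma$-wap flows are $\sigma$-wap.
\item If $F$ is $\sigma$-wap and $FS$ generates the topology of $X$, then $X$ is a dense subflow of a compact $\sigma$-wap flow whose points are separated by the extensions of the functions from $FS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The families $FS$ and $\R\cdot 1$ are $\sigma$-wap, and countable unions of $\sigma$-wap families are $\sigma$-wap. Intersecting the covering sets with balls and using (\ref{e:delta}), we see that the same holds for sums and products of two such families. For the norm closure, add a small ball to each covering set. The last assertion follows by the Stone--Weierstrass theorem.

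(2) Given a faithful reflexive representation, the functions $\langle v,\alpha(\cdot)\rangle$, $\|v\|\le1$, form an invariant weakly compact set which generates the topology. For a subflow, restrict the covering sets. For a factor $Y$ of $X$, intersect the sets covering $C(X)$ with $C(Y)\subset C(X)$.

(3) Take the Gelfand space of the algebra from (1). The monoid acts on it by continuous maps, and the orbit maps are continuous by Fact \ref{f:cont}. This flow is $\sigma$-wap by (1) and Lemma \ref{l:osc}.2.
\end{proof}

Call a subset of $\N^\N$ \emph{unbounded} if it is not a countable union of pointwise bounded sets (equivalently, if no single function eventually dominates all its members). The \emph{bounding number} $\bb$ is the least cardinality of an unbounded set. It is regular, and $\aleph_1\le\bb\le2^{\aleph_0}$; see \cite{Bl}.

\begin{defin}\label{d:small}
Let $\theta$ be a regular uncountable cardinal. We say that $S$ is \emph{$\theta$-small} if either
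\begin{itemize}
\item[(a)] $S$ has a dense subset of cardinality less than $\theta$; or
\item[(b)] $S$ is a topological group, and for every neighborhood $U$ of $e$ there is $T\subset S$ with $|T|<\theta$ and $S=UTU$.
\end{itemize}
\end{defin}

Separable monoids, Lindel\"of groups and Roelcke precompact groups are $\aleph_1$-small, and hence $\bb$-small.

\section{Fragmentability and equivariant retractions}\label{s:retr}

For bounded $A\subset C(X)$ let $d_A(x,y)=\sup_{f\in A}|f(x)-f(y)|$. The next lemma is an approximate version of Namioka's theorem on the fragmentability of weakly compact sets \cite{Na}. We include a proof.

\begin{lemma}\label{l:frag}
Let $X$ be compact and $\delta(A)<\e$. Every nonempty $Z\subset X$ has a nonempty relatively open subset of $d_A$-diameter at most $5\e$.
\end{lemma}
\begin{proof}
Suppose not. For finite binary words $t$ we can then choose inductively open sets $O_t$ meeting $Z$ and functions $f_t\in A$ such that $cl(O_{t0})\cup cl(O_{t1})\subset O_t$ and $|f_t(x)-f_t(y)|>5\e$ for all $x\in cl(O_{t0})$, $y\in cl(O_{t1})$. Let $A_0$ be the countable set of all $f_t$. Picking a point along each branch, we get an uncountable set $R\subset X$ whose points are at mutual $d_{A_0}$-distances greater than $5\e$. Replace $X$ by its image in $\R^{A_0}$. This does not change $\delta(A_0)$, and now $X$ has a dense sequence $(y_j)$.

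For each $x\in X$ there is $k$ such that, for $f,g\in A_0$,
\[
\max_{j\le k}|f(y_j)-g(y_j)|\le1/k\quad\Longrightarrow\quad|f(x)-g(x)|\le2\e .
\]
Otherwise compactness gives $\varphi,\psi\in cl_p(A_0)$ which agree at all $y_j$ and satisfy $|\varphi(x)-\psi(x)|\ge2\e$, contrary to Lemma \ref{l:osc}.1. The same $k$ serves for uncountably many points of $R$. Let $A_1\subset A_0$ be a finite $1/k$-net of $A_0$ for the supremum over $y_1,\dots,y_k$. Two of these uncountably many points are $\e$-close in $d_{A_1}$. Their $d_{A_0}$-distance is then at most $2\e+\e+2\e$, a contradiction.
\end{proof}

In the rest of this section $X$ is a compact $\sigma$-wap $S$-flow, $\theta$ is a regular uncountable cardinal, and \emph{either $|S|<\theta$ or $S$ is a group as in Definition \ref{d:small}(b)}. Fix bounded invariant sets $A_{m,n}$ such that
\begin{equation}\label{e:cover}
C(X)=\bigcup_nA_{m,n}\quad\text{and}\quad\delta(A_{m,n})<1/m\qquad(m,n\in\N).
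\end{equation}

\begin{lemma}\label{l:tuples} \
\begin{enumerate}
\item Let $f_1,\dots,f_k\in C(X)$ and $\eta>0$. There is $T\subset S^k$, $|T|<\theta$, such that for every $s\in S^k$ there are $t\in T$ and an invertible $h\in S$ with $\|f_is_i-f_it_ih\|\le\eta$ for all $i$.
\item Let $x_1,\dots,x_k\in X$ and $A=A_{m,n}$. There is $T\subset S^k$, $|T|<\theta$, such that for every $s\in S^k$ there are $t\in T$ and an invertible $h\in S$ with $d_A(s_ix_i,ht_ix_i)\le5/m$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|S|<\theta$, take $T=S^k$ and $h=e$. So let $S$ be a group as in (b). We claim that for every neighborhood $U$ of $e$ and every $k$ there is $T\subset S^k$, $|T|<\theta$, such that each $s\in S^k$ satisfies
\begin{equation}\label{e:tuple}
s_i\in ht_iU\quad(i\le k)\qquad\text{for some }t\in T,\ h\in S .
\end{equation}
For $k=1$ take $T=\{e\}$. For the inductive step, choose a symmetric neighborhood $U_1$ with $U_1^2\subset U$, and let $T$ work for $U_1$ and $k$. For $t\in T$ put $W_t=U_1\cap\bigcap_it_iU_1t_i^{-1}$, and write $S=W_tR_tW_t$ with $|R_t|<\theta$. Given $s\in S^{k+1}$, find $t,h$ with $s_i\in ht_iU_1$ for $i\le k$. Write $h^{-1}s_{k+1}=wrw'$ with $w,w'\in W_t$ and $r\in R_t$. Then $s_i\in(hw)t_iU_1^2$ for $i\le k$, and $s_{k+1}\in(hw)rU$. So the tuples $(t,r)$ work for $U$ and $k+1$. There are fewer than $\theta$ of them, since $\theta$ is regular.

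(1) By Fact \ref{f:cont} there is a symmetric $U$ with $\|f_iu-f_i\|\le\eta$ for all $u\in U$ and all $i$. Applying (\ref{e:tuple}) to the inverses, we obtain a set $T$ for which we can always write $s_i\in Ut_ih$. This set is as required.

(2) The pseudometric $d_A$ is invariant under the group $S$. Let $x\in X$. By Lemma \ref{l:frag} there are an open set $O$ and $g\in S$ such that $gx\in O$ and $O\cap Sx$ has $d_A$-diameter at most $5/m$. For $u$ near $e$ we have $gux\in O$, and so $d_A(ux,x)=d_A(gux,gx)\le5/m$. Choose one neighborhood $U$ with this property for all of $x_1,\dots,x_k$, and apply (\ref{e:tuple}).
\end{proof}

Call a pair of sets $F\subset C(X)$, $\emptyset\ne D\subset X$ \emph{saturated} if:
\begin{itemize}
\item[(S1)] $\|f\|=\sup_{x\in SD}|f(x)|$ for every $f$ in the unital algebra generated by $FS$;
\item[(S2)] for all $m,n$, every $f\in A_{m,n}$ and every nonempty finite $E\subset SD$, there is $f^*\in FS\cap A_{m,n}$ with $|f-f^*|\le11/m$ on $E$.
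\end{itemize}
The union of an increasing chain of saturated pairs is saturated.

\begin{lemma}\label{l:sat}
Let $\lambda\ge\theta$ be regular. Every pair $(F,D)$ with $|F|,|D|<\lambda$ is contained in a saturated pair with the same bounds.
\end{lemma}
\begin{proof}
We may assume that $D\neq\emptyset$. Enlarge the pair in two ways.

For each tuple $f_1,\dots,f_k\in F$ and each rational $\eta>0$, take $T$ from Lemma \ref{l:tuples}.1. For each $t\in T$ and each polynomial $p$ with rational coefficients, add to $D$ a point at which $|p(f_1t_1,\dots,f_kt_k)|$ is maximal.

For each tuple $x_1,\dots,x_k\in D$ and all $m,n$, take $T$ from Lemma \ref{l:tuples}.2. For each $t\in T$, add to $F$ a finite subset of $A_{m,n}$ which is a $1/m$-net of $A_{m,n}$ for the supremum over $t_1x_1,\dots,t_kx_k$.

Repeat this countably many times and call the union $(F,D)$ again. The cardinalities stay below $\lambda$.

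It suffices to check (S1) for $f=p(f_1s_1,\dots,f_ks_k)$ with $p$ rational. Such an $f$ is a uniform limit of functions $p(f_1t_1,\dots,f_kt_k)h$ with $h$ invertible and $t$ in one of the chosen sets $T$. Each of these attains its norm at a point $h^{-1}x$ with $x\in D$. This gives (S1).

For (S2), let $f\in A=A_{m,n}$ and $E=\{s_1x_1,\dots,s_kx_k\}$ with $x_i\in D$. Take $t$ and $h$ as in Lemma \ref{l:tuples}.2. Since $fh\in A$, some $f_0\in F\cap A$ is within $1/m$ of $fh$ at the points $t_ix_i$. Then $f^*=f_0h^{-1}\in FS\cap A$ is within $1/m$ of $f$ at the points $ht_ix_i$. Hence it is within $5/m+1/m+5/m$ of $f$ on $E$.
\end{proof}

\begin{prop}\label{p:retr}
Let $(F,D)$ be saturated and $Z=cl(SD)$. For each $x\in X$ there is a unique point $r(x)\in Z$ which $FS$ does not separate from $x$. The map $r:X\to Z$ is a continuous equivariant retraction.
\end{prop}
\begin{proof}
First we show that $FS$ separates any two distinct points $z,z'\in Z$. Take $f\in C(X)$ with $f(z)-f(z')=1$. Let $m=25$ and choose $n$ with $f\in A_{m,n}$. By (S2) and compactness, some $\varphi\in cl_p(FS\cap A_{m,n})$ satisfies $|\varphi-f|\le11/m$ on $SD$. By Lemma \ref{l:osc}.1, $|\varphi-f|\le12/m$ on $Z$. Thus $\varphi(z)\ne\varphi(z')$, and some member of $FS$ separates $z$ and $z'$.

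Let $\mathcal A$ be the closed unital algebra generated by $FS$. By (S1) and the Stone--Weierstrass theorem, restriction is an isomorphism of $\mathcal A$ onto $C(Z)$. So evaluation at $x$ coincides on $\mathcal A$ with evaluation at a unique point $r(x)\in Z$. The map $r$ fixes $Z$, and it is continuous because $f\circ r=f$ for $f\in\mathcal A$. Finally, $sr(x)$ lies in $Z$ and $FS$ does not separate it from $sx$. Hence $r(sx)=sr(x)$.
\end{proof}

\section{Faithful reflexive representations of flows}

Let $X$ be a compact flow. A family $(N_i)_{i\in I}$ of subsets of the unit ball of $C(X)$ is a \emph{null system} if $\bigcup_iN_iS$ separates points and, for all $x\in X$ and $\eta>0$, only finitely many $i$ satisfy $\sup\{|f(x)|:f\in N_iS\}>\eta$.

\begin{prop}\label{p:null}
If $S$ is $\theta$-small, then every compact $\sigma$-wap $S$-flow $X$ has a null system $(N_i)$ with $|N_i|<\theta$ for all $i$.
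\end{prop}
\begin{proof}
By continuity of the orbit maps, a null system for a dense submonoid is a null system for $S$. So we may assume that we are in the setting of Section \ref{s:retr}. We use induction on the least cardinality $\mu=\mu(X)$ of a set $F\subset C(X)$ such that $FS$ separates points. If $\mu<\theta$, then a normalized copy of $F$ is a null system with one member.

Let $\mu\ge\theta$ and $F=\{u_\xi:\xi<\mu\}$. By Lemma \ref{l:sat} there is an increasing chain of saturated pairs $(F_\xi,D_\xi)$, $\xi<\mu$, with unions at limit stages, such that
\[
u_\xi\in F_{\xi+1}\qquad\text{and}\qquad|F_\xi|,|D_\xi|<\max\{\theta,|\xi|^+\}\le\mu .
\]
Let $r_\xi:X\to Z_\xi$ be the retractions from Proposition \ref{p:retr}. Their description gives $r_\xi r_\zeta=r_{\min\{\xi,\zeta\}}$. Each $Z_\xi$ is $\sigma$-wap, and $\mu(Z_\xi)\le|F_\xi|<\mu$. Hence $Z_{\xi+1}$ has a null system $(N_{\xi,i})_i$ with members of cardinality less than $\theta$.

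For $f\in C(Z_{\xi+1})$ put $\Delta_\xi f=\frac12(f\circ r_{\xi+1}-f\circ r_\xi)\in C(X)$. The operator $\Delta_\xi$ commutes with the action, and
\begin{equation}\label{e:ladder}
(\Delta_\xi f)(r_\zeta x)=\begin{cases}(\Delta_\xi f)(x)&\text{if }\zeta>\xi,\\0&\text{if }\zeta\le\xi.\end{cases}
\end{equation}
Let $\tau_m(t)=\operatorname{sign}(t)\max\{|t|-1/m,0\}$. With $A_{m,n}$ as in (\ref{e:cover}), define
\[
N_{\xi,i,m,n}=\{2^{-m-n}\,\tau_m\circ\Delta_\xi f:\ f\in N_{\xi,i},\ \Delta_\xi f\in A_{m,n}\}.
\]
We claim that these sets, together with a normalized copy of $F_0$, form a null system.

Let $x\ne y$, and let $\zeta$ be the least ordinal such that $F_\zeta S$ separates $x$ and $y$. It is not a limit ordinal. If $\zeta=0$, there is nothing to prove. If $\zeta=\xi+1$, then $r_\xi x=r_\xi y$ and $r_{\xi+1}x\ne r_{\xi+1}y$. So $(\Delta_\xi f)s$ separates $x$ and $y$ for some $i$, $f\in N_{\xi,i}$ and $s\in S$. For large $m$ the function $(\tau_m\circ\Delta_\xi f)s$ separates them too, and $\Delta_\xi f\in A_{m,n}$ for some $n$.

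Now suppose that infinitely many of the sets $N_{\xi,i,m,n}S$ contain a function with absolute value greater than $\eta$ at $x$. Because of the factor $2^{-m-n}$, infinitely many of them share the same $m$ and $n$. For a fixed $\xi$ only finitely many $i$ can occur, as we see by applying the definition of a null system at $r_{\xi+1}x$ and $r_\xi x$. So there are $\xi_1<\xi_2<\dots$ and functions $g_k\in A_{m,n}$ in the range of $\Delta_{\xi_k}$ with $|g_k(x)|>1/m$. We may assume that $g_k(x)$ converges. By (\ref{e:ladder}), the two iterated limits of $g_k(r_{\xi_j}x)$ are $\lim_kg_k(x)$ and $0$. This contradicts $\delta(A_{m,n})<1/m$.
\end{proof}

\begin{lemma}\label{l:b}
Let $S$ be arbitrary. If a compact $S$-flow $X$ has a null system $(N_i)$ whose members are $\sigma$-wap families of cardinality less than $\bb$, then $X$ is Eberlein.
\end{lemma}
\begin{proof}
Fix $i$. For each $m$, cover $N_i$ by bounded invariant sets $A_{m,n}$, $n\in\N$, with $\delta(A_{m,n})<1/m$. For $f\in N_i$ choose $\sigma_f\in\N^\N$ such that $f\in A_{m,\sigma_f(m)}$ for all $m$. Since $|N_i|<\bb$, we can write $N_i=\bigcup_kN_i^k$ so that each set $\{\sigma_f:f\in N_i^k\}$ is pointwise bounded. Then, for every $m$, the set $N_i^kS$ is covered by finitely many of the sets $A_{m,n}$. Hence $\delta(N_i^kS)=0$.

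Put $M_k=\bigcup_iN_i^kS$. A sequence in $M_k$ either has a subsequence inside one relatively weakly compact set $N_i^kS$, or has a subsequence whose terms belong to these sets with distinct $i$. In the second case the subsequence is bounded and tends to $0$ pointwise, hence weakly. By the Eberlein--\v Smulian theorem the weak closures of the sets $M_k$ are weakly compact. They are invariant and their union separates points, so Fact \ref{f:Eb} applies.
\end{proof}

\begin{thm}\label{t:main}
{\bf (Eberlein Representation Theorem)} Let $S$ be $\bb$-small and let $X$ be an $S$-flow. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is Eberlein.
\item[(ii)] $X$ embeds into a factor of a compact Eberlein flow.
\item[(iii)] $X$ is $\sigma$-wap.
\end{itemize}
For arbitrary $S$ we have (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii), and (iii) implies (i) whenever the family $F$ in Definition \ref{d:swap} has cardinality less than $\bb$.
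\end{thm}
\begin{proof}
(i) $\Longrightarrow$ (ii) The dual ball of a reflexive representation is a compact Eberlein flow.

(ii) $\Longrightarrow$ (iii) This is Lemma \ref{l:swap}.2.

(iii) $\Longrightarrow$ (i) By Lemma \ref{l:swap}.3 we may assume that $X$ is compact. Then every subset of $C(X)$ is $\sigma$-wap. If $S$ is $\bb$-small, combine Proposition \ref{p:null}, for $\theta=\bb$, with Lemma \ref{l:b}. If $|F|<\bb$, apply Lemma \ref{l:b} to the null system whose only member is a normalized copy of $F$.
\end{proof}

For countable $F$ the last assertion is \cite[Corollary 4.10(i)]{Me}. For trivial $S$ the next two corollaries are the theorems of Benyamini--Rudin--Wage and of Amir--Lindenstrauss.

\begin{corol}\label{c:factor}
If $S$ is $\bb$-small (for instance, a Polish group), then every factor of a compact Eberlein $S$-flow is Eberlein.
\end{corol}

\begin{corol}\label{c:AL}
Let $S$ be $\aleph_1$-small. A compact $S$-flow $X$ is Eberlein iff there is a family $(f_\gamma)_{\gamma\in\Gamma}$ of wap functions whose translates separate points and such that
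\[
\Big(\sup_{s\in S}|f_\gamma(sx)|\Big)_{\gamma\in\Gamma}\in c_0(\Gamma)\qquad\text{for every }x\in X .
\]
\end{corol}
\begin{proof}
If $X$ is Eberlein, Proposition \ref{p:null} gives a null system of countable sets $N_i=\{f_{i,k}\}_k$, and the functions $2^{-k}f_{i,k}$ are as required. Conversely, apply Lemma \ref{l:b} to the singletons $\{f_\gamma/\max\{1,\|f_\gamma\|\}\}$.
\end{proof}

\begin{example}\label{ex:inj}
Condition (iii) of Theorem \ref{t:main} cannot be replaced by ``$X$ is a wap flow and an Eberlein compact space''. Let $|\Gamma|=\aleph_1$, and let $\Z$ act on its one-point compactification by translations. Let $X\subset(\Z\cup\{\infty\})^\Gamma$ be the closed subflow of all points which take each integer value at most once. Denote by $e_{\gamma,n}$ the indicator of $\{x:x(\gamma)=n\}$. These continuous functions separate points. For fixed $\gamma$ they are disjointly supported, so $X$ is wap. For fixed $n$ they are also disjointly supported, so $X$ is an Eberlein compact space.

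In any countable cover of $C(X)$ by invariant sets, some member $A$ contains $e_{\gamma_i,0}$ for distinct $\gamma_1,\gamma_2,\dots$. Hence it contains $e_{\gamma_i,i}$. Let $x_j(\gamma_i)=i$ for $i\le j$, and let $x_j=\infty$ elsewhere. Then $e_{\gamma_i,i}(x_j)=1$ iff $i\le j$, so $\delta(A)\ge1$. Thus $X$ is not $\sigma$-wap, and it is not an Eberlein flow.
\end{example}

\section{Large groups}

A subgroup $U$ of a group $G$ is \emph{commensurated} if every double coset $UgU$ is a finite union of left cosets of $U$. Until Theorem \ref{t:lc}, let $G$ be a topological group with an open commensurated subgroup $U$ of index at least $\bb$. The reader may think of a discrete group with $U=\{e\}$. We first build a system of points and lines from a thin subset of $G$. The use of thin sets to produce wap functions goes back to Rudin \cite{Ru}.

If a subgroup is generated by $U$ and fewer than $\bb$ elements, then $U$ has index less than $\bb$ in it. So we can choose $d_\alpha\in G$, $\alpha<\bb$, with
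\[
d_\alpha\notin H_\alpha:=\langle U,\ d_\beta:\beta<\alpha\rangle .
\]
After passing to a subfamily of cardinality $\bb$ and re-indexing, there is $\nu\in\N$ such that each of the sets $Ud_\alpha U$ and $Ud_\alpha^{-1}U$ consists of at most $\nu$ left cosets. Note that $Ud_\alpha U\subset H_{\alpha+1}\setminus H_\alpha$.

Let $P=G/U$. Draw an arrow of \emph{color} $\alpha$ from $gU$ to $g'U$ if $g^{-1}g'\in Ud_\alpha U$. This structure is $G$-invariant, and an ordered pair of points carries at most one arrow. For each color, every point sends between $1$ and $\nu$ arrows and receives between $1$ and $\nu$ arrows.

Fix an unbounded set $\Sigma\subset\N^\N$ of cardinality $\bb$, and split the colors into countably infinite sets $J_\sigma$, $\sigma\in\Sigma$. The elements of $\LL=P\times\Sigma$ are called \emph{lines}, and $\sigma$ is the \emph{type} of the line $\ell=(a,\sigma)$. A point $b$ \emph{lies on} $\ell$ if there is an arrow from $a$ to $b$ with color in $J_\sigma$. We then denote this color by $c(\ell,b)$. Every line has infinitely many points. The group acts on lines by $g(a,\sigma)=(ga,\sigma)$.

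\begin{lemma}\label{l:lines} \
\begin{enumerate}
\item Two lines of different types have finitely many common points.
\item Any $\nu+1$ distinct lines have finitely many common points.
\item Any $\nu+1$ distinct points lie together on finitely many lines.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a=gU$ and $a'=g'U$. Suppose that $b$ receives arrows of different colors $\alpha$ and $\beta$ from $a$ and $a'$. Then
\[
g^{-1}g'\in(Ud_\alpha U)(Ud_\beta U)^{-1}\subset H_{\gamma+1}\setminus H_\gamma,\qquad\gamma=\max\{\alpha,\beta\}.
\]
So $\gamma$ does not depend on $b$, and $b$ receives an arrow of color $\gamma$ from $a$ or $a'$. Therefore there are at most $2\nu$ such points $b$. In the same way, at most $2\nu$ points send arrows of different colors to two given points.

The first observation gives (1). Suppose that distinct lines $(a_i,\sigma_i)$, $0\le i\le\nu$, have infinitely many common points. Then one of these points receives arrows of one and the same color from all $a_i$. So the types $\sigma_i$ coincide and the points $a_i$ are distinct. This is impossible, and (2) follows.

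Suppose that infinitely many lines $(a,\sigma)$ pass through distinct points $b_0,\dots,b_\nu$. The type $\sigma$ is determined by $a$ and $b_0$, so infinitely many points $a$ occur. One of them sends arrows of one and the same color to all $b_i$. This is impossible, and (3) follows.
\end{proof}

Let $Q$ and $I$ be compact spaces, let $0\in I$ be a base point, and let $w=(w_\alpha)_{\alpha<\bb}$ be a family of continuous maps $Q\to I$. For $b\in P$ and $x\in Q$ define $z_{b,x}\in I^\LL$ by
\[
z_{b,x}(\ell)=\begin{cases}w_{c(\ell,b)}(x)&\text{if $b$ lies on $\ell$},\\0&\text{otherwise}.\end{cases}
\]
The map $x\mapsto z_{b,x}$ is continuous. The shift action of $G$ on $I^\LL$ is jointly continuous, since lines have open stabilizers, and $gz_{b,x}=z_{gb,x}$. Hence the closure $X(w)$ of the set of all $z_{b,x}$ is a compact $G$-flow. For $u\in C(I)$ and $\ell\in\LL$ put $u_\ell(z)=u(z(\ell))$.

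\begin{lemma}\label{l:Xw}
Let $u\in C(I)$, $u(0)=0$ and $\Sigma'\subset\Sigma$. Put
\[
E=\{u_\ell:\ell\in P\times\Sigma'\}\subset C(X(w)),\qquad W=\{u\circ w_\alpha:\alpha\in J_\sigma,\ \sigma\in\Sigma'\}\subset C(Q).
\]
Then $E$ is invariant and $\delta(E)\le2\delta(W)$.
\end{lemma}
\begin{proof}
Invariance is clear. By Lemma \ref{l:osc}.2 it suffices to show that the iterated limits of $u_{\ell_i}(z_{b_j,x_j})$ differ by at most $\delta(W)$. We may assume that each of the sequences $(\ell_i)$ and $(b_j)$ is constant or injective. If $(\ell_i)$ is constant, the limits agree. If $(b_j)$ is constant, they differ by at most $\delta(W\cup\{0\})=\delta(W)$.

Let both be injective. If the limit in $j$ is nonzero for some $i$, then $\ell_i$ contains all but finitely many $b_j$. By Lemma \ref{l:lines}.2 this happens for at most $\nu$ indices $i$. Similarly, by Lemma \ref{l:lines}.3, the limit in $i$ is nonzero for at most $\nu$ indices $j$. So both iterated limits are $0$.
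\end{proof}

The first counterexample glues Cantor sets into intervals. The same operation underlies the construction of Avil\'es and Koszmider \cite{AK} for Radon--Nikod\'ym compacta.

\begin{thm}\label{t:factor}
There is a compact zero-dimensional Eberlein $G$-flow with a factor which is not Eberlein.
\end{thm}
\begin{proof}
Let $\D=\{0,1\}^\N$, with the zero sequence as base point, and let $\pi:\D\to[0,1]$ be the map $\pi(p)=\sum_rp_r2^{-r}$. Let $\Omega$ be the one-point compactification, by a point $o$, of the space $\N\times(\N\cup\{\infty\})$. Put $Q=\D\times\Omega$. For $\sigma\in\Sigma$ define a continuous surjection $h_\sigma:Q\to\D$ by $h_\sigma(p,o)=p$ and
\[
h_\sigma(p,n,k)=\begin{cases}(p_1,\dots,p_n,0,0,\dots)&\text{if }k\le\sigma(n),\\(p_1,\dots,p_n,1,1,\dots)&\text{if }k>\sigma(n).\end{cases}
\]
Put $w_\alpha=h_\sigma$ for $\alpha\in J_\sigma$. Let $X=X(w)\subset\D^\LL$ and $Y=X(\pi\circ w)\subset[0,1]^\LL$. Applying $\pi$ in each coordinate, we see that $Y$ is a factor of $X$.

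\emph{The flow $X$ is Eberlein.} Let $u:\D\to\{0,1\}$ be one of the coordinate functions. The compact metrizable space $Q$ has only countably many clopen subsets. So $\Sigma$ splits into countably many sets $\Sigma'$ on each of which the function $u\circ h_\sigma$ does not depend on $\sigma$. By Lemma \ref{l:Xw}, the corresponding sets $E$ are relatively weakly compact. As $u$ and $\Sigma'$ vary, these countably many invariant sets separate the points of $X$. Apply Fact \ref{f:Eb}.

\emph{The flow $Y$ is not Eberlein.} Suppose that an invariant weakly compact set $M\subset C(Y)$ separates points. Write $y_{b,x}$ for the image of $z_{b,x}$ in $Y$, and fix $a_0\in P$. The operator
\[
R:C(Y)\to C(Q),\qquad(Rf)(x)=f(y_{a_0,x}),
\]
maps $M$ onto a weakly compact set. Since $G$ is transitive on $P$ and $M$ is invariant, $R(M)$ contains the function $x\mapsto f(y_{b,x})$ for all $f\in M$ and $b\in P$.

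For each $\sigma$ choose a free ultrafilter $\mathcal U_\sigma$ on $P$ containing the set of points of the line $(a_0,\sigma)$. Let $\LL_\sigma$ be the set of lines whose sets of points belong to $\mathcal U_\sigma$. It is nonempty, and by Lemma \ref{l:lines}.1 all its members have type $\sigma$. For $t\in[0,1]$ let $y_\sigma(t)\in[0,1]^\LL$ be equal to $t$ on $\LL_\sigma$ and to $0$ elsewhere. Then
\[
\lim_{b\to\mathcal U_\sigma}y_{b,x}=y_\sigma(\pi h_\sigma(x))\qquad(x\in Q).
\]
In particular, $y_\sigma$ is an arc in $Y$. Choose $f_\sigma\in M$ separating its endpoints, and put $\varphi_\sigma=f_\sigma\circ y_\sigma$. The set $R(M)$ is closed in $\R^Q$, so
\[
\varphi_\sigma\circ\pi\circ h_\sigma\in R(M)\quad\text{and}\quad\varphi_\sigma(0)\ne\varphi_\sigma(1)\qquad(\sigma\in\Sigma).
\]

For some $\eta>0$ the set of all $\sigma$ with $|\varphi_\sigma(1)-\varphi_\sigma(0)|\ge\eta$ is unbounded. Hence it contains a sequence $(\sigma_i)$ such that $\sigma_i(n)\to\infty$ for some fixed $n$. For each $i$ there is an integer $0\le j<2^n$ with
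\[
|\varphi_{\sigma_i}((j+1)2^{-n})-\varphi_{\sigma_i}(j2^{-n})|\ge\eta2^{-n}.
\]
Passing to a subsequence, we may assume that $j$ does not depend on $i$. Take $p\in\D$ with $\sum_{r\le n}p_r2^{-r}=j2^{-n}$. Then $\pi h_{\sigma_i}(p,n,\infty)=(j+1)2^{-n}$, while $\pi h_{\sigma_i}(p,n,k)=j2^{-n}$ for every finite $k$ and all large $i$. So a pointwise cluster point $\psi\in R(M)$ of the functions $\varphi_{\sigma_i}\circ\pi\circ h_{\sigma_i}$ satisfies
\[
|\psi(p,n,\infty)-\psi(p,n,k)|\ge\eta2^{-n}\qquad\text{for all }k\in\N .
\]
This contradicts the continuity of $\psi$.
\end{proof}

The second counterexample uses the shuffling of iterated limits, a device of Krivine and Maurey \cite{KM} and Raynaud \cite{Ra}.

\begin{thm}\label{t:swap}
There is a compact $\sigma$-wap $G$-flow which is not a factor of a compact Eberlein flow.
\end{thm}
\begin{proof}
Let $Q_m=\{y\subset\N:|y|\le m\}$, with the compact topology inherited from $\{0,1\}^\N$. Let $Q$ be the one-point compactification of the disjoint sum of the spaces $Q_m$, $m\in\N$. For $t=\{t_1<\dots<t_m\}\subset\N$ put $t_0=0$, and define $k_t\in C(Q)$ to be $0$ outside $Q_m$ and
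\[
k_t(y)=\frac1m\,\big|\{1\le r\le m:\ y\cap(t_{r-1},t_r]\ne\emptyset\}\big|\qquad(y\in Q_m).
\]
Every sequence of $m$-element sets $t$ has a subsequence which is constant, or along which $t_0,\dots,t_p$ are constant and $t_{p+1}\to\infty$ for some $p<m$. In the latter case $k_t$ converges pointwise to a continuous function plus $1/m$ times the indicator of $\{y\in Q_m:y\not\subset(0,t_p]\}$. Also, $k_t\to0$ pointwise as $|t|\to\infty$. It follows that
\begin{equation}\label{e:kt}
\delta(\{k_t:|t|\ge m\})\le1/m .
\end{equation}
For each $\sigma$, let $(w_\alpha)_{\alpha\in J_\sigma}$ enumerate, possibly with repetitions, the countable set
\[
\{0\}\cup\{k_t:\ \max t\le\sigma(|t|)\}.
\]
Let $Y=X(w)\subset[0,1]^\LL$, and let $u$ be the identity function on $[0,1]$.

Given $m$, split $\Sigma$ into countably many sets $\Sigma'$ according to the values $\sigma(1),\dots,\sigma(m)$. For each $\Sigma'$, the set $W$ of Lemma \ref{l:Xw} contains only finitely many functions outside $\{k_t:|t|\ge m\}$. By (\ref{e:kt}) we get $\delta(E)\le2/m$. Hence the coordinate functions $u_\ell$ form a $\sigma$-wap family, and $Y$ is $\sigma$-wap.

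Suppose that $q:X\to Y$ is a factor map with $X$ compact and Eberlein. Take $M\subset C(X)$ as in Fact \ref{f:Eb}(iii). By the Krein--\v Smulian theorem we may assume that $M$ is convex and symmetric, so that $\bigcup_nnM$ is dense. The distance from $u_\ell\circ q$ to $nM$ depends only on $n$ and the type of $\ell$. So there are $n$ and an unbounded set $\Sigma'\subset\Sigma$ such that this distance is less than $1/3$ for all $\ell\in P\times\Sigma'$. Put $K=nM$, and choose $m$ with $\sup_{\sigma\in\Sigma'}\sigma(m)=\infty$.

Fix $b\in P$. For each $m$-element set $t$ we have $k_t=w_\alpha$ for some $\sigma\in\Sigma'$ and $\alpha\in J_\sigma$. There is a line $\ell$ of type $\sigma$ through $b$ with $c(\ell,b)=\alpha$. Choose $\kappa(t)\in K$ within $1/3$ of $u_\ell\circ q$. For each $m$-element set $y=\{y_1<\dots<y_m\}\in Q_m$ choose $\xi(y)\in q^{-1}(z_{b,y})$. Then
\[
|\kappa(t)(\xi(y))-k_t(y)|<1/3 .
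\]
Take iterated limits of $\kappa(t)(\xi(y))$ in all $2m$ variables along a fixed free ultrafilter on $\N$, keeping the orders $t_1,\dots,t_m$ and $y_1,\dots,y_m$ (outermost limit first). The evaluation map $(K,\mathrm{weak})\times X\to\R$ is separately continuous, and both factors are compact. So each limit in a $t$-variable can be taken inside $K$, and each limit in a $y$-variable inside $X$. Consequently the result does not depend on how the two lists are shuffled.

If $y_1<t_1<\dots<y_m<t_m$, then $k_t(y)=1$, so the corresponding iterated limit is at least $2/3$. If $t_m<y_1$, then $k_t(y)=0$, so the corresponding iterated limit is at most $1/3$. This is a contradiction.
\end{proof}

\begin{thm}\label{t:lc}
For a locally compact group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is a union of fewer than $\bb$ compact sets.
\item[(ii)] Every $\sigma$-wap $G$-flow is Eberlein.
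\item[(iii)] Every factor of a compact Eberlein $G$-flow is Eberlein.
\item[(iv)] Every compact $\sigma$-wap $G$-flow is a factor of a compact Eberlein flow.
\end{itemize}
\end{thm}
\begin{proof}
Under (i) the group is $\bb$-small, so (ii), (iii) and (iv) follow from Theorem \ref{t:main}.

Suppose that (i) fails, and let $G_0$ be the identity component of $G$. By van Dantzig's theorem $G/G_0$ has a compact open subgroup. Its preimage $U$ in $G$ is open, commensurated and $\sigma$-compact. Since (i) fails, $U$ has index at least $\bb$. Theorem \ref{t:factor} now refutes (iii), and Theorem \ref{t:swap} refutes (ii) and (iv).
\end{proof}

\begin{remarks} \
\begin{itemize}
\item[(i)] Corollary \ref{c:factor} holds for $\R$ and fails for $\R$ with the discrete topology. For each discrete group of cardinality $\aleph_1$ its conclusion is equivalent to $\bb>\aleph_1$, and so is independent of ZFC.
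\item[(ii)] The topology of the flow $Y$ in Theorem \ref{t:factor} is generated by the translates of $\bb$ coordinate functions. So the bound on $|F|$ in Theorem \ref{t:main} is also sharp.
\item[(iii)] We do not obtain a classification of all topological groups. The groups which are not $\bb$-small and have no open commensurated subgroup of index at least $\bb$ are not covered. None of them is locally compact or Polish.
\end{itemize}
\end{remarks}

\section{Factors of Hilbert representable flows}\label{s:hilb}

A flow is \emph{Hilbert representable} if it has a representation on a Hilbert space with $\alpha$ an embedding. Corollary \ref{c:factor} has no analog for this class. The use of a Riesz product below is classical in the theory of Sidon sets; compare Drury \cite{Dr}.

\begin{thm}
Let $\Lambda=\{\pm4^k:k\in\N\}$, and let $Y\subset\{0,1\}^\Z$ be the orbit closure of the indicator $1_\Lambda$ under the shift. Then $Y$ is a factor of a compact metrizable Hilbert representable $\Z$-flow, but $Y$ is not Hilbert representable.
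\end{thm}
\begin{proof}
Let $\mu$ be the Riesz product $\prod_{k\ge1}(1+\cos4^kt)$, a probability measure on the circle (see \cite[Chapter V, \S7]{Zy}). We have $\hat\mu(n)=2^{-r}$ if $n=\pm4^{k_1}\pm\dots\pm4^{k_r}$ with $r\ge0$ and distinct $k_i\in\N$, and $\hat\mu(n)=0$ otherwise. Regard $L_2(\mu)$ as a real Hilbert space, and let $T$ be the isometry of multiplication by $e^{it}$. The weak closure $X$ of $\{T^n1:n\in\Z\}$ is a compact metrizable Hilbert representable flow.

The continuous function $f(x)=\operatorname{Re}\int x\,d\mu$ satisfies $f(T^n1)=\hat\mu(n)$. So it maps $X$ into the closed set $\{0\}\cup\{2^{-r}:r\ge0\}$, in which $1/2$ is isolated. Define $q:X\to\{0,1\}^\Z$ by $q(x)(n)=1$ iff $f(T^nx)=1/2$. This map is continuous and equivariant for the shift $(\mathsf sy)(n)=y(n+1)$. Since $q(1)=1_\Lambda$, we have $q(X)=Y$.

In $Y$ we have $\mathsf s^{4^k}1_\Lambda\to1_{\{0\}}$ and $\mathsf s^{4^k}1_{\{0\}}\to0$. Suppose that $\alpha$ is a weakly continuous injection of $Y$ into a Hilbert space such that $\alpha\circ\mathsf s=W\circ\alpha$ for an orthogonal operator $W$. Put
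\[
a=\alpha(1_\Lambda)-\alpha(0),\qquad b=\alpha(1_{\{0\}})-\alpha(0)\ne0 .
\]
Let $L$ be a cluster point of $(W^{4^k})$ in the weak operator topology. Then $La=b$ and $Lb=0$. The operator $L$ commutes with all powers of $W$, and hence with $L^*$. Therefore $\|L^*b\|=\|Lb\|=0$, and
\[
\|b\|^2=\langle La,b\rangle=\langle a,L^*b\rangle=0,
\]
a contradiction.
\end{proof}

\end{document}
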